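\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\begin{document}
\title{Triangulations of the sphere, incidence matrices and the
  Blackburn--McCourt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Suppose that the faces of a triangulation of the sphere are properly
  coloured black and white. Taking the vertices as generators, and
  requiring the three vertices of each white triangle to sum to zero,
  gives an abelian group $\cA_W$; the black triangles give a second
  group $\cA_B$. Blackburn and McCourt proved that these groups are
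  isomorphic, as Cavenagh and Wanless had conjectured.

  This paper gives a short proof of that theorem. The white and black
  incidence matrices satisfy $M_WM_W^\tr=M_BM_B^\tr$, and this identity
  combines with Euler's formula to exhibit each group as a quotient of
  the other. No vertex colouring, auxiliary graph or elimination of
  generators is needed. The argument also identifies each torsion
  subgroup with the dual of the other, and extends the theorem to the
  projective plane.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a finite triangulation $\cG$ of the sphere that is \emph{face
$2$-coloured}: its faces are black or white, and every edge separates a
white triangle from a black one. We write $V$ for the set of vertices,
and $W$ and $B$ for the sets of white and black triangles. Each triangle
has three distinct vertices, but two vertices may be joined by several
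edges.

Let $\cA_W$ be the quotient of the free abelian group on $V$ by the
relations $r+c+s=0$, one for each white triangle, where $r$, $c$ and $s$
are the vertices of that triangle. Using the black triangles instead
gives a group $\cA_B$. Our aim is a simple proof of the following result
of Blackburn and McCourt~\cite[Theorem~1]{BlackburnMcCourt}.

\begin{theorem}
\label{thm:isomorphism}
The groups $\cA_W$ and $\cA_B$ of a face $2$-coloured triangulation of
the sphere are isomorphic.
\end{theorem}

The theorem settled a conjecture of Cavenagh and
Wanless~\cite[Conjecture~1]{CavenaghWanless}, which also appears as
Problem~17.35 in the Kourovka Notebook~\cite{Kourovka}.

The idea of our proof is to regard a \emph{black} triangle as an element
of the \emph{white} group $\cA_W$, namely the sum of its vertices. These
elements, together with the two ends of any one edge, generate $\cA_W$.
The black triangles around a vertex have the same total as the white
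triangles around that vertex, so this total is zero in $\cA_W$. But the
matrix of these relations among the black triangles is the transpose of
the matrix that defines $\cA_B$. It follows that $\cA_W$ is a quotient of
$\cA_B$, and symmetry does the rest.

The paper is organised as follows. Section~\ref{sec:motivation} describes
earlier work, and says which ideas we take from it; no proof depends on
that section. Section~\ref{sec:preliminary} recalls two textbook facts
about abelian groups, and Section~\ref{sec:proof} contains the proof of
Theorem~\ref{thm:isomorphism}. The last two sections record by-products
of the proof: Section~\ref{sec:torsion} concerns the torsion subgroups,
and Section~\ref{sec:comments} treats other surfaces and poses a
question.

\section{Background and motivation}
\label{sec:motivation}

The groups $\cA_W$ and $\cA_B$ come from the theory of latin squares. By
a theorem of Heawood~\cite{Heawood}, the vertices of $\cG$ can be
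properly $3$-coloured. Call the colour classes rows, columns and symbols.
If the underlying graph is simple and has more than three vertices, then
$W$ and $B$ become disjoint partial latin squares that fill the same
cells and have the same symbols in each row and in each column. Such a
pair is a \emph{spherical latin bitrade}. Cavenagh and
Wanless~\cite{CavenaghWanless}, and independently Dr\'apal,
H\"am\"al\"ainen and Kala~\cite{DHK}, showed that $\cA_W$ then has free
rank $2$ and that $W$ embeds in the addition table of its torsion
subgroup.

Blackburn and McCourt~\cite{BlackburnMcCourt} prove
Theorem~\ref{thm:isomorphism} by changing the presentation of $\cA_W$ in
several stages. They take Heawood's colouring and eliminate the
generators in one colour class. They pass to the edges of the plane
bipartite graph on the other two classes, and find all relations among
these edges by showing that face boundaries generate the integral flows.
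A second elimination leaves a copy of $\bZ$ and a group presented by the
Laplacian of an Eulerian directed graph. Exchanging black and white
transposes this Laplacian, and so preserves its Smith Normal Form.
McCourt~\cite{McCourt} made explicit the resulting description of the
torsion subgroup of $\cA_W$ as the sandpile group of any of three
directed graphs, one for each colour class. K\'alm\'an, Lee and
T\'othm\'er\'esz~\cite{KLT} later gave a more natural embedding of these
sandpile groups in $\cA_W$. Every earlier route to
Theorem~\ref{thm:isomorphism} that we know of goes through the vertex
colouring and these directed graphs.

We keep one idea from~\cite{BlackburnMcCourt}: comparing a matrix with
its transpose by means of the Smith Normal Form. We apply it directly to
the vertex--triangle incidence matrix, which Cavenagh and
Wanless~\cite{CavenaghWanless} had already used to present $\cA_W$, and
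whose shape they found from Euler's formula. The
identity~\eqref{eq:gram} below expresses a fact familiar in design
theory, that the two halves of a trade cover each pair of points equally
often. What we believe to be new is the use of this identity to map each
group onto the other. The saving is that we only have to check that some
relations hold, and never that a list of relations is complete. This is
why the colouring, the flows and both eliminations can be dropped.

\section{Finitely generated abelian groups}
\label{sec:preliminary}

This section collects the algebra needed in Section~\ref{sec:proof}. For
an $m\times n$ integer matrix $M$, we write $\coker M=\bZ^m/M\bZ^n$. Both
parts of the following lemma are standard; we include proofs for
completeness.

\begin{lemma}
\label{lem:standard}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $M$ is an $(n+k)\times n$ integer matrix with
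  $k\geq 0$, then $\coker M\cong(\coker M^\tr)\oplus\bZ^k$.
\item[\textup{(ii)}] If $A$ and $A'$ are finitely generated abelian
  groups, each a quotient of the other, then every surjective
  homomorphism $f:A\rightarrow A'$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Invertible integer row and column operations on $M$ change neither
cokernel, up to isomorphism. So we may take $M$ to be in Smith Normal
Form~\cite[Chapter~II]{Newman}: a diagonal matrix with entries
$d_1,\ldots,d_n$ (possibly zero), followed by $k$ zero rows. Then
$\coker M^\tr\cong\bigoplus_i\bZ/d_i\bZ$, and $\coker M$ has $k$ further
summands $\bZ$.

(ii) The two groups have the same free rank, so $\ker f$ is finite. Hence
the torsion subgroup $T$ of $A$ is the full preimage of the torsion
subgroup $T'$ of $A'$, and $|T|=|\ker f|\,|T'|\geq|T'|$. By symmetry
$|T'|\geq|T|$, and so $\ker f$ is trivial.
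\end{proof}

\section{Proof of Theorem~\ref{thm:isomorphism}}
\label{sec:proof}

Every edge of $\cG$ lies on exactly one triangle of each colour. So
$|W|=|B|=t$, say, and there are $3t$ edges. Euler's formula
$|V|-3t+2t=2$ gives $|V|=t+2$.

Let $M_W$ be the matrix with rows indexed by $V$ and columns indexed by
$W$, with entry $1$ where the vertex lies on the triangle and $0$
elsewhere. Define $M_B$ in the same way from $B$. Identifying the
vertices with the standard basis of $\bZ^V$, we have $\cA_W=\coker M_W$
and $\cA_B=\coker M_B$.

The $(u,v)$ entry of $M_WM_W^\tr$ counts the white triangles containing
both $u$ and $v$. As each edge lies on exactly one white triangle, this
is the number of edges joining $u$ to $v$ when $u\neq v$, and half the
degree of $v$ when $u=v$. Neither number depends on the choice of colour,
so
\begin{equation}
\label{eq:gram}
M_WM_W^\tr=M_BM_B^\tr.
\end{equation}

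By Lemma~\ref{lem:standard}(ii), Theorem~\ref{thm:isomorphism} is a
consequence of the next lemma.

\begin{lemma}
\label{lem:quotient}
Each of $\cA_W$ and $\cA_B$ is a quotient of the other.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the ends of an edge, and define a homomorphism
\[
\phi:\bZ^B\oplus\bZ^2\rightarrow\cA_W,\qquad
\phi(x,i,j)=M_Bx+ia+jb \pmod{M_W\bZ^W}.
\]

The image of $\phi$ contains the sum of the vertices of every triangle:
this sum is a column of $M_B$ if the triangle is black, and is zero in
$\cA_W$ if it is white. So whenever the image contains both ends of an
edge, it contains all the vertices of the two triangles on that edge. It
contains $a$ and $b$, and any triangle can be reached from any other by
crossing edges. Hence the image contains every vertex, and $\phi$ is
surjective.

For $y\in\bZ^V$, equation~\eqref{eq:gram} gives
$M_B(M_B^\tr y)=M_W(M_W^\tr y)$, so $\phi(M_B^\tr y,0,0)=0$. Thus $\phi$
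induces a surjection
\begin{equation}
\label{eq:surjection}
\overline{\phi}:(\coker M_B^\tr)\oplus\bZ^2\rightarrow\cA_W.
\end{equation}
Since $M_B$ is a $(t+2)\times t$ matrix, Lemma~\ref{lem:standard}(i)
shows that the group on the left is isomorphic to $\coker M_B=\cA_B$. So
$\cA_W$ is a quotient of $\cA_B$, and exchanging the colours completes
the proof.
\end{proof}

\section{The torsion subgroups}
\label{sec:torsion}

Write $\cC_W$ and $\cC_B$ for the torsion subgroups of $\cA_W$ and
$\cA_B$. The map $\overline{\phi}$ shows how they are related. It also
recovers the known fact that $\cA_W$ has free rank~$2$, which is deduced
in~\cite{BlackburnMcCourt} from the Matrix Tree Theorem.

\begin{theorem}
\label{thm:torsion}
The group $\cA_W$ has free rank $2$, and $x\mapsto M_Bx$ induces an
isomorphism $\coker M_B^\tr\rightarrow\cC_W$. Moreover, there is an
isomorphism $\cC_B\cong\Hom(\cC_W,\bQ/\bZ)$ that involves no choices.
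\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:standard}(ii) and~\ref{lem:quotient}, the surjection
$\overline{\phi}$ is an isomorphism. Suppose that $x\in\bZ^B$ and
$M_Bx=0$. As $\overline{\phi}$ is injective, $x=M_B^\tr y$ for some
$y\in\bZ^V$. Then $x^\tr x=y^\tr M_Bx=0$, so $x=0$. Hence $M_B$ has
rank~$t$, and $\coker M_B^\tr$ is finite. The first two assertions can
now be read off from~\eqref{eq:surjection}.

Let $L=\{z\in\bQ^B:M_Bz\in\bZ^V\}$. The homomorphisms
$\bZ^B\rightarrow\bQ/\bZ$ are the maps $x\mapsto x^\tr z+\bZ$, where
$z\in\bQ^B$ is determined modulo $\bZ^B$. Such a map vanishes on
$M_B^\tr\bZ^V$ exactly when $z\in L$. Since $M_B$ is injective on
$\bQ^B$, we obtain
\[
\Hom(\cC_W,\bQ/\bZ)\cong L/\bZ^B\cong
(\bZ^V\cap M_B\bQ^B)/M_B\bZ^B=\cC_B,
\]
and none of these maps depends on $a$ or $b$.
\end{proof}

In words, $\cC_W$ is generated by the black triangles, subject only to
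the relations that the black triangles around each vertex sum to zero. We
remark that a duality between $\cC_W$ and $\cC_B$ is already implicit in
the transposed Laplacians of~\cite{BlackburnMcCourt}, once a vertex
colour class has been chosen.

\section{Comments}
\label{sec:comments}

We end by asking what the argument of Section~\ref{sec:proof} gives when
the sphere is replaced by another closed connected surface.

\subsection{Other surfaces}

Theorem~\ref{thm:isomorphism} fails on the torus and on the nonorientable
surface of genus~$3$; see~\cite[Section~6.1]{BlackburnMcCourt}, where a
weaker statement is proved for vertex $3$-colourable triangulations. Our
argument needs no vertex colouring, so it says something about every
surface.

\begin{theorem}
\label{thm:surfaces}
Let $\cG$ be a face $2$-coloured triangulation of a closed connected
surface of Euler characteristic $\chi\leq 1$. Put $k=2$ if $\cG$ is
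vertex $3$-colourable, and $k=1$ otherwise. Then $\cA_W$ is a quotient of
$\cA_B\oplus\bZ^{k-\chi}$. If the surface is the projective plane, then
$\cA_W\cong\cA_B$.
\end{theorem}
\begin{proof}
Equation~\eqref{eq:gram} holds as before, so $M_B$ induces a homomorphism
$\coker M_B^\tr\rightarrow\cA_W$. Let $K$ be the quotient of $\cA_W$ by
its image. In $K$ the vertices of every triangle sum to zero, so the two
vertices opposite any edge are equal. By connectivity, the vertices of
every triangle give the same multiset $\{\alpha,\beta,\gamma\}$ in $K$,
where $\alpha+\beta+\gamma=0$. So two elements generate $K$. If $\alpha$,
$\beta$ and $\gamma$ are distinct, they properly $3$-colour the vertices;
if two of them coincide, $K$ is cyclic. Thus $K$ can be generated by $k$
elements, and lifting these to $\cA_W$ gives a surjection
\[
(\coker M_B^\tr)\oplus\bZ^k\rightarrow\cA_W.
\]
Euler's formula now gives $|V|=|B|+\chi$. By
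Lemma~\ref{lem:standard}(i), applied to $M_B$ if $\chi\geq 0$ and to
$M_B^\tr$ otherwise, the group on the left is isomorphic to
$\cA_B\oplus\bZ^{k-\chi}$.

A vertex $3$-colouring orients the surface: fix a cyclic order of the
three colours, follow it on white triangles and reverse it on black ones.
So on the projective plane $k=1=\chi$. Each of $\cA_W$ and $\cA_B$ is
then a quotient of the other, and Lemma~\ref{lem:standard}(ii) applies.
\end{proof}

\subsection{An open problem}

We have not determined how sharp Theorem~\ref{thm:surfaces} is.

\begin{question}
For which surfaces is the exponent $k-\chi$ in
Theorem~\ref{thm:surfaces} the smallest possible?
\end{question}

On the Klein bottle the exponent is $1$, so the question there is simply
whether $\cA_W$ and $\cA_B$ can fail to be isomorphic.

\end{document}
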